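\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\m{{\mathfrak m}}
\def\Du{{\mathbf D}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cJ{{\mathcal J}}
\def\rep{\operatorname{rep}}
\def\lin{\operatorname{lin}}
\def\Hom{\operatorname{Hom}}
\def\depth{\operatorname{depth}}
\def\Supp{\operatorname{supp}}

\begin{document}

\title[Sequentially Cohen-Macaulay toric face rings]
{Topological invariance of the sequentially Cohen-Macaulay property
without normality}
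\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an affine semigroup ring and $I$ a radical monomial ideal.
Yanagawa proved that, for normal $R$, the sequentially Cohen-Macaulay
property of $R/I$ depends only on the space $X$ underlying the associated
cell complex. We show that $X$ still decides this property if the faces are
merely Cohen-Macaulay, and that this condition is sharp. For seminormal rings
$X$ is not enough, but we prove that the property depends only on the
homeomorphism type of the complex variety of $R/I$. Both results hold for all
toric face rings, over any field, and for the depth and dimension of every
iterated deficiency module. One half of each holds for every $R$ and every
ideal with monomial radical. The second result does not extend to arbitrary
Du Bois singularities.
\end{abstract}

\maketitle

\section{Introduction}
Let us begin with the notation. The field $K$ is arbitrary, and an affine
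semigroup is always assumed to have no unit other than $0$. A {\it monoidal
complex} (\cite{BKR,OY2}) is a non-empty finite poset $\Delta$ in which any
two elements have a meet $F\wedge G$, equipped with affine semigroups $C_F$
$(F\in\Delta)$ and compatible embeddings $C_G\subset C_F$ $(G\le F)$, such
that $G\mapsto C_G$ is an isomorphism from $\{G\mid G\le F\}$ onto the poset
of faces of $C_F$. Set $L_F:=\Z C_F$, $d(F):=\operatorname{rank}L_F$ and
$\sigma_F:=\R_{\ge0}C_F$. Glue the cones $\sigma_F$ to a space $Y$, and set
$C:=\bigcup C_F\subset Y$. Each $y\in Y$ lies in the relative interior of
exactly one cone, which we call $\sigma_{s(y)}$. The sum of two points of $Y$
is defined if some cone contains both.

The {\it toric face ring} $K[\Delta]$ has the basis $\{x^c\mid c\in C\}$, and
$x^cx^{c'}$ is $x^{c+c'}$ if $c+c'$ is defined and $0$ otherwise. Set
$\m:=(x^c\mid c\ne0)$. A non-empty order ideal $\Gamma\subset\Delta$ is called
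a {\it subcomplex}. We have $K[\Gamma]=K[\Delta]/I_\Gamma$ for
$I_\Gamma:=(x^c\mid s(c)\notin\Gamma)$, and the $I_\Gamma$ are the proper
radical monomial ideals. In particular, the quotient of any affine semigroup
ring by such an ideal is a toric face ring. Set
$$C^+:=\{\,y\in Y\mid y\in L_{s(y)}\,\}.$$
The semigroups $C^+\cap\sigma_F$ form a monoidal complex $\Delta^+$ with the
same lattices $L_F$, and $K[\Delta^+]$ is the seminormalization of $K[\Delta]$
(see \cite{BLR,Ng,Y4}).

Two topological spaces are attached to $\Delta$. One is the regular cell
complex $X=|\Delta|:=(Y\setminus\{0\})/\R_{>0}$; note that $Y$ is the open cone
over $X$. The other is the set $V=V(\Delta)$ of maximal ideals of
$\CC[\Delta]$, with the Euclidean topology. Neither depends on $K$.

For a finitely generated module $M$ over a local ring with a dualizing
complex, let $\omega^i(M)$ be the $i^{\rm th}$ {\it deficiency module}, whose
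Matlis dual is the $i^{\rm th}$ local cohomology module of $M$. For a word
$\alpha=(i_1,\ldots,i_k)$ of integers with $k\ge0$, set
$$\omega^\alpha(M):=\omega^{i_k}(\cdots\omega^{i_1}(M)\cdots),\qquad
T(M):=\{\,\alpha\mid\omega^\alpha(M)\ne0\,\}.$$
Modules over $K[\Delta]$ are localized at $\m$ unless otherwise stated. If
$\omega^\alpha(M)\ne0$, its depth and dimension are the least and the greatest
$i$ with $(\alpha,i)\in T(M)$. Moreover, $M$ is sequentially Cohen-Macaulay if
and only if $T(M)$ contains no word $(i,j)$ with $i\ne j$
(\cite[Theorem~III.2.11]{St}, \cite[Theorem~5.5]{Sc}).

Assume for the moment that $K[\Delta]$ is a quotient of a {\it normal}
semigroup ring. Yanagawa \cite[Theorem~4.7]{Y3} proved that its sequentially
Cohen-Macaulay property depends only on $X$ (see also \cite{BWW} for
simplicial complexes), and Okazaki and Yanagawa \cite[\S2]{OY1} proved the same
for the depths of the modules $\omega^i(K[\Delta])$. Our purpose is to find out
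what is true without normality. For every $\Delta$ we define sets $T(X)$ and
$T(V)$ which depend only on $K$ and on the homeomorphism type of $X$ and of
$V$, respectively, and we prove
\begin{equation}\label{chain}
T(X)\subset T(V)\subset T(K[\Delta]).
\end{equation}
{\it Both inclusions are equalities if the rings $K[C_F]$ are Cohen-Macaulay.
The second one is an equality if $K[\Delta]$ is seminormal.}

In \S2, we show that $T$ can be computed on a finite poset. The argument is an
abstract form of the study of linear strands in \cite[\S3]{Y3}.

In \S3, we treat Cohen-Macaulay faces (Theorem~\ref{CM faces}), and show that
this is the exact condition for $X$ to govern all subcomplexes. This contains
the two results just quoted. For such rings, Brun, Bruns and R\"omer
\cite{BBR} computed the local cohomology, and Ichim and R\"omer
\cite[Theorem~3.5]{IR} showed that non-pure shellable fans give sequentially
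Cohen-Macaulay rings. Other topological invariants, which $T$ does not record,
are the Gorenstein* property of toric face rings with normal faces \cite{OY2}
and the Lyubeznik numbers of Stanley-Reisner rings and simplicial posets
\cite{AY,SY}.

In \S\S4--5, we prove the main result (Theorem~\ref{main}): {\it seminormal
toric face rings with homeomorphic varieties $V$ have the same $T$.} The local
cohomology of these rings was described in \cite{BLR,Ng,Y4}, and it depends on
the lattices $L_F$. The difficulty is that a homeomorphism need not respect the
torus orbits, so it does not see these lattices. We recover enough of them from
the monodromy of the local branches. As far as we know, the theorem is new even
for the Cohen-Macaulay property of seminormal affine semigroup rings.

In \S6, we prove the second inclusion of \eqref{chain}, with $K[\Delta]$
replaced by a quotient by any ideal whose radical is monomial. This extends the
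descent of the Cohen-Macaulay property to the radical (\cite{HTT},
\cite[Theorem~6.1]{Y3}) and to the seminormalization (\cite{Ng,Y4}). We also
see that seminormality cannot be dropped from the main result. In \S7, we show
that ``toric'' cannot be dropped either.

\section{Linear strands and iterated deficiency modules}
In this section, $\cA$ is one of the following abelian categories.
\begin{itemize}
\item[(i)] The finitely generated modules over a noetherian local $K$-algebra
with a normalized dualizing complex. Here $\Du$ is Grothendieck duality.
\item[(ii)] The sheaves of $K$-vector spaces on $Y$ which are constant of
finite rank on the relative interior of each cone. Here $\Du$ is Verdier
duality (see \cite[Chapters III and VIII]{KS}).
\end{itemize}
In both cases, $\Du$ is a contravariant triangulated functor on the derived
category of bounded complexes with cohomology in $\cA$, and
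$\Du\circ\Du\cong\operatorname{Id}$. Set $\omega^i(M):=H^{-i}(\Du M)$, and
define $T(M)$ as before. We say $M\ne0$ is {\it Cohen-Macaulay of dimension
$n$} if $\omega^i(M)=0$ for all $i\ne n$. In case (i), these are the usual
notions by local duality, and $\omega^i$ commutes with restriction of scalars
along a finite local homomorphism.

Let $Q$ be a finite poset with a strictly increasing function $d:Q\to\NN$.
Let $\rep Q$ be the category of covariant functors $q\mapsto N_q$ from $Q$ to
finite dimensional $K$-vector spaces. Its indecomposable injectives are the
objects $E_q$, where $(E_q)_p=K$ for $p\le q$ (with identity maps) and
$(E_q)_p=0$ otherwise. The space $\Hom(E_q,E_p)$ is $K$ if $p\le q$, and $0$
otherwise.

Each $N\in\rep Q$ has a finite minimal injective resolution $I^\bullet$.
Decompose its terms into indecomposables, and give a summand $E_q$ of $I^k$ the
{\it weight} $k+d(q)$. By minimality, a component $E_q\to E_p$ of the
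differential is zero unless $p<q$. So the summands of weight at most $i$ form a
subcomplex $W_i$. We call $\lin_i(N):=W_i/W_{i-1}$ the {\it $i$-linear strand}
of $N$.

\begin{dfn}
A {\it realization} of $(Q,d)$ is an exact functor $\Phi:\rep Q\to\cA$ such
that each $\Phi(E_q)$ is either $0$ or Cohen-Macaulay of dimension $d(q)$. Set
$\Supp\Phi:=\{\,q\mid\Phi(E_q)\ne0\,\}$.
\end{dfn}

\begin{lem}[{cf. \cite[Theorem~3.9]{Y3}}]\label{strand}
Let $\Phi$ be a realization and $N\in\rep Q$.
\begin{itemize}
\item[(1)] $\omega^i(\Phi N)\ne0$ if and only if some term of $\lin_i(N)$ has a
summand $E_q$ with $q\in\Supp\Phi$.
\item[(2)] $\omega^j(\omega^i(\Phi N))\cong\Phi(H^{i-j}(\lin_i(N)))$ for all
$i,j$.
\end{itemize}
\end{lem}

\begin{proof}
Set $\Lambda_i:=\lin_i(N)$. The term $\Phi(\Lambda_i^k)$ is $0$ or
Cohen-Macaulay of dimension $i-k$, so $\Du(\Phi(\Lambda_i^k)[-k])$ has
cohomology only in degree $-i$. Filtering $\Lambda_i$ by brutal truncations, we
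see that $\Du\Phi(\Lambda_i)$ has cohomology only in degree $-i$, and that this
cohomology is an iterated extension of the objects
$\omega^{i-k}(\Phi(\Lambda_i^k))$. In particular, it vanishes if and only if
$\Phi(\Lambda_i^k)=0$ for all $k$.

It follows that the cohomology of $\Du\Phi(W_{i-1})$ lies in degrees $>-i$, and
that of $\Du\Phi(I^\bullet/W_i)$ lies in degrees $<-i$. The long exact
sequences for $W_{i-1}\subset W_i$ and $W_i\subset I^\bullet$ now give
$$H^{-i}(\Du\Phi(\Lambda_i))\cong H^{-i}(\Du\Phi(W_i))\cong
H^{-i}(\Du\Phi(I^\bullet))\cong\omega^i(\Phi N).$$
This proves (1), and also $\Du\Phi(\Lambda_i)\cong\omega^i(\Phi N)[i]$. By
biduality, we get $\Du(\omega^i(\Phi N))\cong\Phi(\Lambda_i)[i]$. Since $\Phi$
is exact, (2) follows.
\end{proof}

\begin{thm}\label{compare}
Let $\Phi$ and $\Psi$ be realizations of $(Q,d)$, possibly in different
categories. If $\Supp\Psi\subset\Supp\Phi$, then $T(\Psi N)\subset T(\Phi N)$
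for all $N\in\rep Q$. In particular, equal supports give
$T(\Psi N)=T(\Phi N)$.
\end{thm}

\begin{proof}
We use induction on the length of a word, for all $N$ simultaneously. Length
$1$ is Lemma~\ref{strand} (1). Length $0$ follows from it, because $M\ne0$ if
and only if some $\omega^i(M)\ne0$. By Lemma~\ref{strand} (2), a word
$(i,j,\beta)$ belongs to $T(\Phi N)$ if and only if $\beta$ belongs to
$T(\Phi N')$, where $N':=H^{i-j}(\lin_i(N))$. The same holds for $\Psi$, so the
induction hypothesis applies.
\end{proof}

\begin{lem}\label{coarsen}
Let $Q_1\subset Q$ be a subset such that, for each $q\in Q$, the set
$\{\,r\in Q_1\mid r\ge q\,\}$ has a least element $q^*$. Define
$\rho:\rep Q_1\to\rep Q$ by $(\rho N)_q:=N_{q^*}$. Then $\rho$ is exact, and
$\rho(E_r)=E_r$ for all $r\in Q_1$.
\end{lem}

\begin{proof}
The map $q\mapsto q^*$ preserves the order, and for $r\in Q_1$ we have
$q^*\le r$ if and only if $q\le r$.
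\end{proof}

\section{Toric face rings with Cohen-Macaulay faces}
Let $\underline K_Y$ be the constant sheaf on $Y$, and set
$$T(X):=T(\underline K_Y).$$
Verdier duality is defined without reference to the cones, and $Y$ is the open
cone over $X$. So $T(X)$ depends only on $K$ and the homeomorphism type of $X$.

Give $\Delta$ the topology whose open sets are the upper sets. Then an object
of $\rep\Delta$ is a sheaf on $\Delta$, and $s:Y\to\Delta$ is continuous. The
inverse image functor $\Psi:=s^{-1}$ is exact, and $\Psi(E_F)$ is the constant
sheaf on the closed cone $\sigma_F$, extended by zero. This cone is an
orientable $d(F)$-manifold with boundary. Hence $\Du\Psi(E_F)$ is the constant
sheaf on its interior, extended by zero and placed in degree $-d(F)$. Thus
$\Psi$ is a realization of $(\Delta,d)$ with support $\Delta$. This is the
construction of \cite{Y2,Y3}, carried out on $Y$ instead of $X$.

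\begin{thm}\label{CM faces}
Assume that $K[C_F]$ is Cohen-Macaulay whenever $F$ is a meet of maximal
elements of $\Delta$. Then $T(K[\Delta])=T(X)$. In particular, the sequentially
Cohen-Macaulay property of $K[\Delta]$, and the depth and dimension of every
$\omega^\alpha(K[\Delta])$, depend only on the topological space $X$.
\end{thm}

\begin{proof}
For $N\in\rep\Delta$, set $\Theta(N):=\bigoplus_{c\in C}N_{s(c)}$. Let $x^b$
act on the summand indexed by $c$ through the map $N_{s(c)}\to N_{s(b+c)}$ if
$b+c$ is defined, and as zero otherwise. Then $\Theta$ is an exact functor to
$K[\Delta]$-modules, and $\Theta(E_F)=K[C_F]$. Since $N$ embeds in an injective
object, $\Theta(N)$ is finitely generated.

Let $P$ be the set of meets of non-empty families of maximal elements.
Lemma~\ref{coarsen} applies to $P\subset\Delta$. By the assumption,
$\Theta\rho$ and $\Psi\rho$ are realizations of $(P,d)$ with support $P$. They
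send the constant functor $K$ to $K[\Delta]$ and $\underline K_Y$,
respectively. So the assertion follows from Theorem~\ref{compare}.
\end{proof}

The assumption holds for the quotients of a normal semigroup ring, and also for
those of a Cohen-Macaulay simplicial one (\cite[Example~2.5]{Y3}). If all
subcomplexes are considered, it cannot be weakened.

\begin{cor}
For a monoidal complex $\Delta$, the following are equivalent.
\begin{itemize}
\item[(a)] $K[C_F]$ is Cohen-Macaulay for all $F\in\Delta$.
\item[(b)] $T(K[\Gamma])=T(|\Gamma|)$ for all subcomplexes $\Gamma$.
\item[(c)] For every subcomplex $\Gamma$, the ring $K[\Gamma]$ is sequentially
Cohen-Macaulay if and only if the Stanley-Reisner ring of a triangulation of
$|\Gamma|$ is.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{CM faces} gives (a) $\Rightarrow$ (b). Applied to a triangulation,
it gives (b) $\Rightarrow$ (c). Assume (c), and take
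$\Gamma=\{G\mid G\le F\}$. Then $|\Gamma|$ is homeomorphic to a simplex, so
$K[\Gamma]=K[C_F]$ is sequentially Cohen-Macaulay. Being a domain, it is
Cohen-Macaulay.
\end{proof}

\begin{exmp}\label{X fails}
The ring $R=K[x^2,y,z,xy,xz]$ is seminormal, since its semigroup is obtained
from $\NN^3$ by removing the odd points of the first axis. The exact sequence
$0\to R\to K[x,y,z]\to xK[x^2]\to0$ shows that $\depth R=2$. So $R$ is not
sequentially Cohen-Macaulay, although $X$ is a triangle.
\end{exmp}

\section{Seminormal toric face rings}
In this section, $\Delta$ is arbitrary. We realize $K[\Delta^+]$ on a poset
larger than $\Delta$.

Let $\widetilde Q$ be the set of pairs $(G,\chi)$, where $G\in\Delta$ and
$\chi$ is a coset of $L_G$ in $\Q L_G$. Order it by
$$(G,\chi)\le(F,\psi)\iff G\le F\ \text{ and }\ \chi\subset\psi,$$
and set $d(G,\chi):=d(G)$. This function is strictly increasing. The set
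$Q_0:=\{\,(F,L_F)\mid F\in\Delta\,\}$ is an upper set isomorphic to $\Delta$.
Let $Q$ be the order ideal of $\widetilde Q$ generated by $Q_0$. It is finite,
because $L_G$ has finite index in $L_F\cap\Q L_G$ for $G\le F$. Let
$N_0\in\rep Q$ be $K$ on $Q_0$ (with identity maps) and $0$ elsewhere.

For a rational point $a$ of $Y$, set
$q(a):=(s(a),\,a+L_{s(a)})\in\widetilde Q$. If $c\in C$ and $a+c$ is defined,
then $q(a)\le q(a+c)$. Given $N\in\rep Q$, extend it by zero to $\widetilde Q$,
and set
$$\Phi(N):=\bigoplus_a N_{q(a)},$$
where $a$ runs over the rational points of $Y$. Let $x^c$ act on the summand
indexed by $a$ through $N_{q(a)}\to N_{q(a+c)}$ if $a+c$ is defined, and as
zero otherwise. This makes $\Phi(N)$ a $K[\Delta]$-module, since $(a+c)+c'$ is
defined exactly when some cone contains $a$, $c$ and $c'$.

\begin{lem}\label{Phi}
The functor $\Phi$ is exact, and $\Phi(N_0)=K[\Delta^+]$. For $(F,\psi)\in Q$,
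the module $\Phi(E_{(F,\psi)})$ is a maximal Cohen-Macaulay $K[C_F]$-module
with full support. Hence $\Phi$, localized at $\m$, is a realization of $(Q,d)$
with support $Q$.
\end{lem}

\begin{proof}
Exactness is clear, and $q(a)\in Q_0$ means $a\in C^+$. We have
$q(a)\le(F,\psi)$ if and only if $a\in\sigma_F\cap\psi$. So
$\Phi(E_{(F,\psi)})=\bigoplus_{a\in\sigma_F\cap\psi}Kx^a$, a non-zero
torsion-free $K[C_F]$-module. Let $L$ be the lattice generated by $L_F$ and
$\psi$. The module is a direct summand of the normal semigroup ring
$K[\sigma_F\cap L]$, which is finite over $K[C_F]$, and is Cohen-Macaulay by
Hochster's theorem \cite[Theorem~6.3.5]{BH}. Finally, every $\Phi(N)$ is
finitely generated, since $N$ embeds in an injective object.
\end{proof}

\begin{prop}\label{X in V}
$T(X)\subset T(K[\Delta^+])$.
\end{prop}

\begin{proof}
Restriction from $Q$ to $Q_0\cong\Delta$ is exact. It sends $E_{(F,\psi)}$ to
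$E_F$ if $\psi=L_F$, and to $0$ otherwise. Its composite with the functor
$\Psi$ of \S3 is therefore a realization of $(Q,d)$, and sends $N_0$ to
$\underline K_Y$. Apply Theorem~\ref{compare}.
\end{proof}

Let $P\subset\Delta$ be a subset which contains the maximal elements and is
closed under meets. For $G\in\Delta$, let $G^*$ be the least element of $P$
with $G^*\ge G$. We say $P$ is {\it admissible} if, in addition,
\begin{equation}\label{adm}
L_{G^*}\cap\Q L_G=L_G\quad\text{for all }G\in\Delta.
\end{equation}
Set $Q_P:=\{\,(G,\chi)\in Q\mid G\in P\,\}$.

\begin{lem}\label{admissible}
If $P$ is admissible, then Lemma~\ref{coarsen} applies to $Q_P\subset Q$, and
$\Phi\rho$ is a realization of $(Q_P,d)$ with support $Q_P$ which sends
$N_0|_{Q_P}$ to $K[\Delta^+]$.
\end{lem}

\begin{proof}
Take $q=(G,\chi)\in Q$. Then $q\le(F,L_F)$ for some maximal $F$, and
$G^*\le F$. So $q^*:=(G^*,\chi+L_{G^*})$ lies in $Q_P$, and it is the least
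element of $Q_P$ above $q$. If $q\in Q_0$, then $q^*\in Q_0$. Conversely, if
$q^*\in Q_0$, then $\chi\subset L_{G^*}\cap\Q L_G=L_G$, that is, $q\in Q_0$.
Hence $\rho(N_0|_{Q_P})=N_0$, and the assertion follows from Lemma~\ref{Phi}.
\end{proof}

\section{Constructible sheaves on the complex variety}
In this section, sheaves have coefficients in $\CC$, whatever $K$ is.

For $F\in\Delta$, let $V_F\subset V$ be the irreducible variety of $\CC[C_F]$,
and $O_F:=\Hom(L_F,\CC^*)$ its dense open orbit. We have
$V=\bigsqcup_{F\in\Delta}O_F$ and $V_F=\bigsqcup_{G\le F}O_G$. In particular,
$V_F\cap V_G=V_{F\wedge G}$. The orbit $O_F$ is a connected manifold of
dimension $2d(F)$, and $V_F\setminus O_F$ has topological dimension at most
$2d(F)-2$. We use the following classical fact (\cite[Chapter~IV]{HW}).
\begin{itemize}
\item[($\star$)] In a connected $n$-manifold, the complement of a closed subset
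of dimension at most $n-2$ is connected and dense.
\end{itemize}

Let $\Delta'$ be a second monoidal complex. The objects attached to it are
marked with a prime.

\begin{lem}\label{components}
Let $\Gamma\subset\Delta$ and $\Gamma'\subset\Delta'$ be subcomplexes, and
$h:V(\Gamma)\to V(\Gamma')$ a homeomorphism. If $F$ is maximal in $\Gamma$,
then $h(V_F)=V'_{F'}$ for some maximal $F'\in\Gamma'$.
\end{lem}

\begin{proof}
Since $F$ is maximal, $U:=h(O_F)$ is open in $V(\Gamma')$. Let $F_1',\ldots,F_r'$
be the maximal elements of $\Gamma'$ whose varieties meet $U$. Each
$U\cap O'_{F_i'}$ is non-empty and open in both $U$ and $O'_{F_i'}$, so
$d(F_i')=d(F)$. By ($\star$), removing the sets
$V'_{F_i'}\setminus O'_{F_i'}$ from $U$ leaves a connected set. But this set is
the disjoint union of the open sets $U\cap O'_{F_i'}$. Hence $r=1$, and
$h(V_F)\subset V'_{F_1'}$. In the same way, $h^{-1}(V'_{F_1'})\subset V_G$ for
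some $G\in\Gamma$. The maximality of $F$ forces $G=F$, and equality follows.
\end{proof}

Take $(G,\chi)\in\widetilde Q$ and a lattice $L\subset\Q L_G$ containing $L_G$
and $\chi$. Then $\Hom(L,\CC^*)\to O_G$ is a connected Galois covering with
group $\Hom(L/L_G,\CC^*)$. The locally constant functions $f$ on the covering
with $f(\gamma p)=\gamma(\chi)f(p)$, for all $\gamma$ in this group, form a
rank one local system $\cL_\chi$ on $O_G$. It does not depend on $L$. Distinct
cosets $\chi$ give non-isomorphic local systems, and $\cL_{L_G}$ is constant.
Let $j_G:O_G\to V$ be the inclusion, and set
$$\cJ_{(G,\chi)}:=(j_G)_*\cL_\chi.$$

\begin{lem}\label{sheaves}
Let $r=(F,\psi)\in\widetilde Q$ and $G\in\Delta$. Then
$$\cJ_r|_{O_G}\cong\bigoplus_{(G,\chi)\le r}\cL_\chi.$$
Consequently, for $q\in\widetilde Q$, we have $\Hom(\cJ_r,\cJ_q)\ne0$ if and
only if $q\le r$.
\end{lem}

\begin{proof}
Since $\cJ_r$ vanishes outside $V_F$, we may assume that $G\le F$. Let $L$ be
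the lattice generated by $L_F$ and $\psi$, let $\widetilde V$ be the normal
variety of $\CC[\sigma_F\cap L]$, and let $\pi:\widetilde V\to V_F$ be the
natural finite map. The group $\Hom(L/L_F,\CC^*)$ acts on $\widetilde V$ over
$V_F$. A connected open subset of a normal variety remains connected when a
nowhere dense subvariety is removed (\cite[Chapter~7]{GR}). So the constant
sheaf $\underline\CC$ on $\widetilde V$ is the direct image of its restriction
to the open orbit. It follows that $\cJ_r$ is the direct summand of
$\pi_*\underline\CC$ on which every $\gamma$ acts as $\gamma(\psi)$.

We have $\pi^{-1}(O_G)=\Hom(L\cap\Q L_G,\CC^*)$. As $\pi$ is proper,
$(\pi_*\underline\CC)|_{O_G}$ is the direct sum of the $\cL_\chi$ for
$\chi\in(L\cap\Q L_G)/L_G$. An element $\gamma$ acts on $\cL_\chi$ as
$\gamma(\chi+L_F)$. So the summands belonging to $\cJ_r$ are those with
$\chi\subset\psi$. The last assertion follows from the adjunction
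$\Hom(\cJ_r,\cJ_{(G,\chi)})=\Hom(\cJ_r|_{O_G},\cL_\chi)$.
\end{proof}

Now let $h:V\to V'$ be a homeomorphism. Set
$$P:=\{\,F\in\Delta\mid h(V_F)=V'_{F'}\text{ for some }F'\in\Delta'\,\},$$
and let $P'\subset\Delta'$ be the corresponding set for $h^{-1}$. Then
$F\mapsto F'$ is an isomorphism $P\to P'$ of posets which preserves $d$.

\begin{prop}\label{key}
The sets $P$ and $P'$ are admissible. There is an isomorphism
$Q_P\to Q'_{P'}$ of posets, of the form $(G,\chi)\mapsto(G',\chi')$, which maps
$Q_P\cap Q_0$ onto $Q'_{P'}\cap Q'_0$.
\end{prop}

\begin{proof}
For $G\in P$, set $U_G:=O_G\cap h^{-1}(O'_{G'})$. This is an open subset of
$O_G$ whose complement has dimension at most $2d(G)-2$. By ($\star$), it meets
every non-empty connected open subset of $O_G$ in a non-empty connected set.
Hence a local system on $O_G$ is the direct image of its restriction to $U_G$,
and $\cJ_{(G,\chi)}$ is the direct image of $\cL_\chi|_{U_G}$. The same holds
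for $h(U_G)\subset O'_{G'}$. Therefore
\begin{equation}\label{generic}
h_*(\cL_\chi|_{U_G})\cong\cL'_{\chi'}|_{h(U_G)}
\quad\Longrightarrow\quad h_*\cJ_{(G,\chi)}\cong\cJ'_{(G',\chi')}.
\end{equation}
In particular,
\begin{equation}\label{trivial}
h_*\cJ_{(F,L_F)}\cong\cJ'_{(F',L'_{F'})}\quad\text{for all }F\in P.
\end{equation}

We first prove admissibility. By symmetry it is enough to treat $P$. It
contains the maximal elements by Lemma~\ref{components}, and is closed under
meets because $V_F\cap V_G=V_{F\wedge G}$. Suppose that \eqref{adm} fails for
$G$, and set $F:=G^*$. Let $\Gamma$ be the subcomplex generated by the elements
$H\le F$ with $L_F\cap\Q L_H\ne L_H$. Then $G\in\Gamma$, and all elements of
$\Gamma$ are strictly below $F$. By Lemma~\ref{sheaves}, the stalks of
$\cJ_{(F,L_F)}$ on $O_H$ have dimension $[L_F\cap\Q L_H:L_H]$ for $H\le F$. So
$V(\Gamma)$ is the closure of the set of points where the stalk has dimension
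at least $2$. By \eqref{trivial}, $h$ maps $V(\Gamma)$ onto $V(\Gamma')$, where
$\Gamma'$ is defined in the same way from $F'$. By Lemma~\ref{components}, the
maximal elements of $\Gamma$ belong to $P$. One of them lies above $G$ and
strictly below $G^*$. This is a contradiction.

Next, take $q=(G,\chi)\in Q_P$, and a maximal $F\in\Delta$ with
$q\le(F,L_F)$. Restrict \eqref{trivial} to $h(U_G)$. By Lemma~\ref{sheaves},
we get
$$\bigoplus_{(G,\theta)\le(F,L_F)}h_*(\cL_\theta|_{U_G})\ \cong
\bigoplus_{(G',\theta')\le(F',L'_{F'})}\cL'_{\theta'}|_{h(U_G)}.$$
Since $h(U_G)$ is a connected manifold, all summands are simple local systems.
So $h_*(\cL_\chi|_{U_G})$ is isomorphic to one of the summands on the right. By
\eqref{generic}, there is $q'=(G',\chi')\in Q'_{P'}$ with
$h_*\cJ_q\cong\cJ'_{q'}$.

By the last assertion of Lemma~\ref{sheaves}, $q'$ is unique, and
$q\mapsto q'$ preserves the order. The same construction for $h^{-1}$ gives the
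inverse map. The assertion on $Q_0$ follows from \eqref{trivial}.
\end{proof}

\begin{thm}\label{main}
If $V(\Delta)$ and $V(\Delta')$ are homeomorphic, then
$T(K[\Delta^+])=T(K[\Delta'^+])$ for every field $K$. In particular, the
(sequentially) Cohen-Macaulay property of a seminormal toric face ring
$K[\Delta]$, and the depth and dimension of every $\omega^\alpha(K[\Delta])$,
depend only on $K$ and the topological space $V(\Delta)$.
\end{thm}

\begin{proof}
Identify $Q_P$ with $Q'_{P'}$ by Proposition~\ref{key}. This preserves $d$, and
identifies $N_0|_{Q_P}$ with $N_0'|_{Q'_{P'}}$. By Lemma~\ref{admissible},
$K[\Delta^+]$ and $K[\Delta'^+]$ are the images of this one object under two
realizations with the same support. Apply Theorem~\ref{compare}.
\end{proof}

We may therefore set $T(V):=T(K[\Delta^+])$. With this notation,
Proposition~\ref{X in V} is the first inclusion of \eqref{chain}, and
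Example~\ref{X fails} shows that it can be strict. Over $\CC$, the theorem
holds point by point.

\begin{cor}
Assume that $\CC[\Delta]$ and $\CC[\Delta']$ are seminormal, and let
$h:V\to V'$ be a homeomorphism. Then
$T(\mathcal O_{V,v})=T(\mathcal O_{V',h(v)})$ for all $v\in V$. In particular,
$h$ preserves the depth of the local rings, the Cohen-Macaulay locus and the
sequentially Cohen-Macaulay locus.
\end{cor}

\begin{proof}
Localize the two functors at $v$ and $h(v)$ instead of $\m$ and $\m'$. By
Lemma~\ref{Phi}, we obtain realizations of $Q_P=Q'_{P'}$ with the common
support $\{\,(F,\psi)\mid v\in V_F\,\}$.
\end{proof}

\begin{rem}
The Gorenstein property is not determined by $V$. Conjugating the second
coordinate gives a homeomorphism between the quotients of $\CC^2$ by the cyclic
group of order $3$ acting with weights $(1,1)$ and $(1,2)$. Only the latter is
Gorenstein.
\end{rem}

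\section{Ideals with monomial radical}
In this section, $\Sigma$ is an arbitrary monoidal complex, $R:=K[\Sigma]$, and
$I\subset R$ is an ideal, not necessarily monomial, with $\sqrt I=I_\Delta$ for
a subcomplex $\Delta$. The symbols $C$ and $C^+$ refer to $\Sigma$. We use
power maps $x^c\mapsto x^{nc}$, a familiar substitute for the Frobenius map
(cf. \cite{SW}).

\begin{thm}\label{radical}
We have $T(V(\Delta))\subset T(R/I)$. In particular, if $(R/I)_\m$ is
sequentially Cohen-Macaulay, then so is every seminormal toric face ring over
$K$ whose variety is homeomorphic to $V(\Delta)$.
\end{thm}

\begin{proof}
Take $c\in C^+$ and set $G:=s(c)$. The normalization of $K[C_G]$ is a finite
module, so $b+(L_G\cap\sigma_G)\subset C_G$ for some $b\in C_G$. Since $c$ is
interior to $\sigma_G$, it follows that $nc\in C_G$ for all $n\gg0$. If
$G\notin\Delta$, these monomials $x^{nc}$ lie in $\sqrt I$, and hence in $I$ for
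all $n\gg0$. The semigroups $C^+\cap\sigma_F$ and the kernel of
$K[\Sigma^+]\to K[\Delta^+]$ are finitely generated. So, for all $n\gg0$, the
rule $x^c\mapsto x^{nc}$ defines a ring homomorphism
$$\varphi:K[\Delta^+]\to R/I.$$
It is finite, and $\m$ is the only prime lying over the monomial maximal ideal
of $K[\Delta^+]$. Choose $n$ prime to all the indices $[L_F\cap\Q L_G:L_G]$ for
$G\le F$.

Define a $K$-linear map $\tau:K[\Delta]\to K[\Delta^+]$ by $\tau(x^b)=x^{b/n}$
if $b\in nC^+$, and $\tau(x^b)=0$ otherwise. We claim that
$\tau(x^{nc}x^b)=x^c\tau(x^b)$ for all monomials $x^c\in K[\Delta^+]$ and
$x^b\in K[\Delta]$. If no cone of $\Delta$ contains $b$ and $c$, both sides are
$0$. Otherwise, it suffices to see that $b+nc\in nC^+$ implies $b\in nC^+$. Set
$F:=s(b+nc)$ and $G:=s(b)$. Then $b/n=(b+nc)/n-c$ lies in $L_F\cap\Q L_G$, and
$n(b/n)\in L_G$. By the choice of $n$, we get $b/n\in L_G$, that is,
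$b/n\in C^+$. This proves the claim.

Thus the composite $R/I\to K[\Delta]\xrightarrow{\tau}K[\Delta^+]$ is a
$K[\Delta^+]$-linear left inverse of $\varphi$. Each functor $\omega^\alpha$ is
additive and commutes with finite restriction of scalars. Hence
$\omega^\alpha(K[\Delta^+])$ is a direct summand of $\omega^\alpha(R/I)$.
\end{proof}

The case $I=0$ is the second inclusion of \eqref{chain}.

\begin{cor}[{cf. \cite[Theorem~2.6]{HTT}, \cite[Theorem~6.1]{Y3}}]\label{HTT}
Assume that $R/\sqrt I$ is seminormal, or satisfies the assumption of
Theorem~\ref{CM faces}. Then
$$\depth\omega^\alpha(R/\sqrt I)\ge\depth\omega^\alpha(R/I)
\quad\text{for all }\alpha,$$
where $\depth0=+\infty$. If $(R/I)_\m$ is Cohen-Macaulay, sequentially
Cohen-Macaulay or generalized Cohen-Macaulay, then $(R/\sqrt I)_\m$ has the
same property.
\end{cor}

\begin{proof}
In both cases $T(R/\sqrt I)=T(V(\Delta))\subset T(R/I)$. The two rings have the
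same dimension, and in a given dimension each of the three properties says that
certain words do not belong to $T$.
\end{proof}

\begin{exmp}
Set $R:=K[x,xy,y^2,y^3,z]$ and $I:=(y^2z,y^3z)$. There are exact sequences of
$R$-modules
$$0\to R/I\to K[x,y,z]/(y^2z)\to yK[z]\to0,$$
$$0\to R/\sqrt I\to K[x,y,z]/(yz)\to Ky\to0.$$
So $R/I$ is Cohen-Macaulay of dimension $2$, while $R/\sqrt I$ is unmixed of
depth $1$. Hence the assumption of Corollary~\ref{HTT} cannot be omitted.
Moreover, $R/\sqrt I$ and the Cohen-Macaulay ring $K[x,y,z]/(yz)$ have
homeomorphic spaces $X$ and homeomorphic spaces $V$, since the normalization of
$R$ is a homeomorphism on complex points. Thus, without seminormality, even $X$
and $V$ together do not determine the sequentially Cohen-Macaulay property.
\end{exmp}

\section{Du Bois singularities}
A variety in characteristic $0$ is Du Bois if its reductions modulo a dense set
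of primes are $F$-injective, for example $F$-pure (Schwede \cite{Sw}). The
proof of Theorem~\ref{radical} with $n=p$ shows that a seminormal toric face
ring is $F$-pure modulo almost all $p$, so it is Du Bois over $\CC$. It is
natural to ask whether Theorem~\ref{main} holds for all Du Bois singularities.
The answer is no.

\begin{prop}
There are reduced graded $\CC$-algebras $A_+$ and $A_-$ of pure dimension $5$,
with Du Bois singularities and homeomorphic varieties, such that $A_+$ is
Cohen-Macaulay and $A_-$ is not sequentially Cohen-Macaulay.
\end{prop}

\begin{proof}
We write $H^i$ for local cohomology at the graded maximal ideal. Set
$D:=\CC[x,y,z]/(x^3+y^3+z^3)$, and consider the Segre product $B$ and its ideal
$J$ given by
$$B:=\bigoplus_{k\ge0}D_k\otimes\CC[u,t]_k,\qquad
J:=\bigoplus_{k\ge1}D_k\otimes t\,\CC[u,t]_{k-1}.$$
Then $\dim B=3$ and $B/J\cong D$. The module $H^2(D)$ vanishes in positive
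degrees, and $H^2(D)_0$ is spanned by the \v Cech class $z^2/(xy)$. By the
K\"unneth formula for Segre products \cite[Theorem~4.1.5]{GW}, $J$ is
Cohen-Macaulay of dimension $3$, $\depth B=2$, and $H^2(B)\cong H^2(D)_0$. Let
the group $\mu_3$ of cube roots of unity act on $B$ by $z\mapsto\zeta z$. It
preserves $J$, and acts on $H^2(B)$ by a character of order $3$.

Set $A:=(B\otimes B)/(J\otimes J)$. Since
$J\otimes J=(J\otimes B)\cap(B\otimes J)$, this ring is reduced of pure
dimension $5$. As $J\otimes J$ has depth $6$, we have
$H^i(A)\cong H^i(B\otimes B)$ for $i\le4$. Thus $H^i(A)=0$ for $i<4$, and
$H^4(A)\cong H^2(B)\otimes H^2(B)$. Let $A_\pm$ be the invariant subring for
the action $(\zeta,\zeta^{\pm1})$ of $\mu_3$. The action on $H^4(A)$ is
non-trivial for the sign $+$, and trivial for the sign $-$. So $A_+$ is
Cohen-Macaulay, while $A_-$ is unmixed of depth $4$, and hence is not
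sequentially Cohen-Macaulay.

Both $B$ and $J$ are defined over $\R$. Complex conjugation on the second
factor is therefore a homeomorphism of the variety of $A$ onto itself, and it
carries one action of $\mu_3$ to the other. It induces a homeomorphism of the
quotients.

Finally, $A_\pm$ is the degree $0$ part of
$(D\otimes D)[u,t,u',t']/(tt')$ for a suitable $(\Z^2\times\Z/3\Z)$-grading.
Modulo any prime $p\equiv1\pmod3$, this complete intersection is $F$-pure by
Fedder's criterion \cite{Fe}, because $(xyz)^{p-1}$ occurs in
$(x^3+y^3+z^3)^{p-1}$ with a non-zero coefficient. Its degree $0$ part is a
direct summand, so it is $F$-pure as well. Hence $A_\pm$ is Du Bois.
\end{proof}

\end{document}
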